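\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Granger Causality in the Small Neighborhood Limit:\\ Exact Results for Deterministic Dynamics and Rheochaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extended Granger causality index has been used to argue that orientational order drives the stress in sheared wormlike micelles. We determine what this index measures when the dynamics is deterministic, the observables are typical and the neighborhood size tends to zero. For smooth invariant measures we find exactly which embedding dimensions give the value zero, the value one, or an intermediate value. Under feedback, both indices tend to one on every attractor in a $d$-dimensional phase space, fractal or not, once the embedding dimension reaches $\binom{2d-1}{d}$. This threshold is sharp. A block version of the index obeys a zero--one law that identifies the driver on fractal attractors, provided the response is not slaved to it. The values $0.25$ and $0.02$ reported for micelles at embedding dimension three are compatible with either direction of driving and with feedback.
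\end{abstract}

\maketitle

\section{Introduction}

A solution of wormlike micelles can respond to a steady shear rate with a chaotic stress \cite{bbs,gs}. One explanation of this rheochaos treats the solution as a nematic fluid whose alignment tensor is passively advected by the flow \cite{chak}. To test it, Ganapathy, Rangarajan and Sood \cite{grs} analysed simultaneous records of the stress and of the depolarised (VH) scattered intensity. They computed the extended Granger causality index (EGCI) in the laminar part of an intermittent record, with embedding dimension three and twenty neighborhoods. The index was about $0.25$ from intensity to stress and $0.02$ in the other direction, and they took this asymmetry as support for passive advection. The effect of the orientational stress on the flow has since been studied numerically \cite{cds,valani}.

The EGCI, due to Chen \textit{et al.} \cite{chen}, applies Granger's comparison of prediction errors \cite{granger} to linear fits in small neighborhoods of a delay embedding. Chen \textit{et al.} proposed, on numerical evidence, that it finds the true causal relation as the neighborhoods shrink. The opposite view is now common. By Takens' theorem the past of a deterministic response already determines its future, so that the driver has nothing to add \cite{sugihara,butler}. This objection led to cross mapping and related geometric methods \cite{sugihara,cummins,harnack,tsci}. Numerical comparisons of the two approaches have given mixed verdicts \cite{krak,barr,edin}. We know of no theorem that gives the limit of the EGCI for deterministic dynamics.

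In this paper we derive such theorems. Both prediction errors vanish in the limit, as the objection says, but their ratio retains the causal structure. We first classify the limit for smooth invariant measures. This proves the proposal of Chen \textit{et al.} for large embedding dimensions and locates every embedding dimension at which the index reports a false link. We then turn to arbitrary attractors, where we obtain a sharp threshold under feedback and a zero--one law for the direction of driving. Finally we apply the results to the measurement of Ref.~\cite{grs}.

Sauer, Tempkin and Yorke \cite{sty,tempkin} observed, in their study of spurious Lyapunov exponents, that a local linear fit uses surplus delay coordinates to cancel higher Taylor terms. We build on that observation. For smooth measures we use the spaces of lowest order terms of de Boor and Ron \cite{dbr}. Related singular value asymptotics are known for a fixed configuration of points that is shrunk to zero size \cite{bu,db}. A fractal attractor has no fixed limiting configuration. The main new ingredient here is an estimate that holds uniformly over all measures.

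\section{Theory}

\subsection{Driver and Response}

Let the phase space $M$ be a bounded smooth submanifold of a Euclidean space, of dimension $d$. One sampling step is a smooth injective map $f:M\to M$ with invertible derivative. The driver is a system $(M',g)$ of the same kind, of dimension $d'\ge1$. Its state is $\pi z$, where $\pi:M\to M'$ is a smooth submersion with $\pi\circ f=g\circ\pi$. As functions of the initial state $z$, the two time series are
\begin{equation}
X_t(z)=\phi(f^tz),\qquad Y_t(z)=\psi(g^t\pi z).
\end{equation}
We speak of \emph{one-way driving} when $d'<d$. We speak of \emph{feedback} when $\pi$ is the identity, so that both series observe the whole state.

The attractor is described by an invariant probability measure $\mu$ of compact support. We make two assumptions on its projection $\mu'$ to $M'$. Periodic points have measure zero, and the dimension is positive:
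\begin{equation}
\liminf_{r\to0}\frac{\log\mu'(B(y,r))}{\log r}>0\quad\text{for $\mu'$-almost every }y.
\label{dim}
\end{equation}
By ``any attractor'' we mean any such $\mu$. Hyperbolicity and self-similarity are not required.

As in embedding theory \cite{syc}, the results concern typical observables. Start from any smooth $\phi_0$ and any $\kappa>0$, however small, and put
\begin{equation}
\phi(z)=\phi_0(z)+\kappa\sum_\alpha\theta_\alpha\,z^\alpha/\alpha!\,.
\end{equation}
The sum runs over the monomials of the ambient space, and the $\theta_\alpha$ are independent and uniform on $[-1,1]$. Perturb $\psi$ independently in the same way on $M'$. \emph{Typical} means for almost every $\theta$. When $\phi_0$ is a coordinate of the response, a small perturbation of this kind is a change of variables. It alters the coupling function and leaves the driver autonomous.

\subsection{Extended Granger Causality}

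Write $\x_n=(X_0,\dots,X_{n-1})$ and $\y_n=(Y_0,\dots,Y_{n-1})$. The joint delay vector is $\Phi=(\x_m,\y_m)$. Throughout, the embedding dimension satisfies
\begin{equation}
m>\max(d/2,\;d-d').
\label{m}
\end{equation}
The neighborhood of a reference point $z$ is
$U=\{z'\in\operatorname{supp}\mu:|\Phi(z')-\Phi(z)|\le\ep\}$,
with the Euclidean norm. The error of a least squares fit of $F$ on regressors $A_1,\dots,A_n$, with an intercept, is
\begin{equation}
R_U(F|A_1,\dots,A_n)=\min_a\Big\|F-\sum_ia_iA_i\Big\|_U,\qquad
\|F\|_U^2=\min_c\int_U(F-c)^2\,d\mu .
\end{equation}
The integral is not normalised, so both quantities increase with $U$. The local index and the EGCI are
\begin{equation}
\delta_{Y\to X}=1-\frac{R_U(X_m|\x_m,\y_m)^2}{R_U(X_m|\x_m)^2},\qquad
\Delta_{Y\to X}(\ep)=\int\delta_{Y\to X}\,d\mu(z).
\end{equation}
The reverse indices are obtained by exchanging $X$ and $Y$. An index with zero denominator is set to zero. For ergodic $\mu$ these are the values given by an infinitely long record.

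On a fractal, the content of $U$ can change abruptly with $\ep$. We say that a statement holds for \emph{essentially all} $\ep$ if the set of $\ep\in(0,1)$ where it fails has finite measure $\int d\ep/\ep$. A bar denotes the average over one factor of $e$ in size, as in $\bar\Delta(\ep)=\int_0^1\Delta(\ep e^{-s})\,ds$. If, for almost every $z$, a local index tends to one through essentially all $\ep$, then its barred average tends to one by bounded convergence.

\subsection{Block Granger Causality}

We also consider predicting the block $X_n,\dots,X_{2n-1}$ from $\x_n$, with and without the single earlier value $Y_0$. Following Geweke \cite{geweke}, we compare the determinants of the two error covariance matrices. Factoring the Gram determinant of $(\x_{2n},Y_0)$ in two orders shows that one minus their ratio is
\begin{equation}
\gamma^{(n)}_{Y\to X}=1-\frac{R_U(Y_0|\x_{2n})^2}{R_U(Y_0|\x_n)^2},
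\label{gamma}
\end{equation}
which we take as the definition. This is a finite form of Sims' equivalence \cite{sims}, and its right side compares two local linear cross maps. The neighborhood $U$ is the same for all $n$. The block index is the average over dyadic model orders,
\begin{equation}
\Gamma^{J}_{Y\to X}(\ep)=\frac1J\sum_{i=0}^{J-1}\int\gamma^{(2^i)}_{Y\to X}\,d\mu(z).
\end{equation}

To recognise a response, we need it to have some freedom of its own. Call $X$ \emph{unslaved} if the fibers of $\pi$ have a measurable subdivision, with conditional measures $\mu_z$, such that
\begin{equation}
\liminf_{r\to0}\;r^{-2}\operatorname{var}_{\mu_z}\big(X_0\,\big|\,B(z,r)\big)>0\quad\text{for almost every }z .
\label{unslaved}
\end{equation}
Suppose that the $\mu_z$ have densities on smooth submanifolds of positive dimension. Then (\ref{unslaved}) holds for typical $\phi$ by the Lebesgue density theorem, because the derivative of $\phi$ along these submanifolds is nonzero almost everywhere. An example is the natural measure of two hyperbolic chaotic attractors with weak one-way coupling. There the submanifolds are the intersections of the fibers with local unstable manifolds.

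\section{Analytical Methods}

We fix a reference point $z$ in a set of full measure and prove statements for almost every $\theta$. Fubini's theorem then gives them for typical observables and almost every $z$. The letters $C$ and $c$ denote positive constants independent of the neighborhood size.

Choose coordinates $u=(v,w)$ centered at $z$, with $v\in\mathbb R^{d'}$ the driver coordinates, and let $B_r=\{|u|\le r\}$. The $k$-\emph{jet} of a function is its Taylor polynomial of degree $k$ at $u=0$, without the constant term. The spaces of $j$-jets in $u$ and in $v$ have dimensions
\begin{equation}
N(j)=\binom{d+j}{j}-1,\qquad N'(j)=\binom{d'+j}{j}-1 .
\end{equation}
The space $H_j$ of homogeneous polynomials of degree $j$ in $u$ has dimension $h(j)=\binom{d+j-1}{j}$.

\subsection{Delay Coordinates Near a Reference Point}

The points $f^tz$ are distinct, and so are the points $g^t\pi z$. By Hermite interpolation, the $k$-jets of $X_0,\dots,X_n$ in $u$ and of $Y_0,\dots,Y_n$ in $v$ are together a surjective affine function of finitely many of the $\theta$'s. In particular they have a joint density.

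Almost surely there is also a $c>0$ such that
\begin{equation}
|\Phi(z')-\Phi(z)|\ge c\,|z'-z|\quad\text{for all }z'\in\operatorname{supp}\mu .
\label{emb}
\end{equation}
The argument is standard \cite{syc,ssoy}. For $z'\ne z$, the pairs $\{f^tz,f^tz'\}$ with $t<m$ are the edges of a graph without cycles. Hence $\x_m(z')=\x_m(z)$ imposes $m$ independent linear conditions on $\theta$. If $\pi z'\ne\pi z$, the series $Y$ imposes $m$ more. By (\ref{m}), the number of conditions exceeds the dimension of the set of $z'$ concerned, both on the fiber of $z$ and off it. By Sard's theorem there is almost surely no solution. Moreover $D\Phi(z)$ almost surely has rank $\min\{d,m+\min(m,d')\}=d$. Compactness now gives (\ref{emb}). Thus $B_{c\ep}\subset U\subset B_{C\ep}$ on the support of $\mu$.

\subsection{Singular Values of a Neighborhood}

Give polynomials the Euclidean norm $|p|$ of their coefficients, and let $P^0$ be the space of $k$-jets. For a set $S$, let $\sigma_1(S)\ge\sigma_2(S)\ge\cdots$ be the singular values of the seminorm $\|\cdot\|_S$ on $P^0$. They increase with $S$. For a smooth measure and a small ball they come in groups of sizes $h(1),h(2),\dots$, one for each power of the radius. The next lemma limits the size of such a group for every measure.

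Write $n=N(j-1)+\rho$ with $0\le\rho<h(j)$, and define
\begin{equation}
b(n)=n+h(j)+\Big\lfloor\rho\,\frac{d-1}{j+1}\Big\rfloor .
\label{b}
\end{equation}

\begin{lemma}\label{gap}
Let $N(k)>b(n)$. There is a constant $C$, depending only on $d$, $n$ and $k$, such that for every probability measure $\mu$ and every $S\subset B_r$ with $r\le1$,
\begin{equation}
\sigma_{b(n)+1}(S)\le C\,\big[r\,\sigma_{n+1}(S)+r^{k+1}\big].
\end{equation}
\end{lemma}

\pf Let $P$ be the space of all polynomials of degree at most $k$, and let $L$ be any subspace of codimension $n+1$. Define $T_L:L^d\to P^0$ by truncating $\sum_lu_lp_l$ at degree $k$. We claim that its range has codimension at most $b(n)$. The count is an elementary relative of Macaulay's bound on Hilbert functions \cite{macaulay}.

Order the monomials by degree and then lexicographically. Exactly $n+1$ monomials of $P$ do not occur as the lowest monomial of an element of $L$. Call them missing, and let $n_i$ of them have degree $i$. Call a nonconstant monomial $q$ blocked if $q/u_l$ is missing for every $u_l$ that divides $q$. Any other nonconstant monomial of $P$ is the lowest monomial of an element of the range. So the codimension is at most the number of blocked monomials.

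Give the pair $(q,q/u_l)$ a weight equal to the exponent of $u_l$ in $q$. The pairs below a monomial of degree $i+1$ have total weight $i+1$. The pairs above a monomial of degree $i$ have total weight $i+d$. Hence the number of blocked monomials is at most $\sum_in_i(i+d)/(i+1)$. Here $n_i\le h(i)$, $\sum_in_i=n+1$, and the factor $(i+d)/(i+1)$ does not increase with $i$. The sum is therefore largest when the lowest degrees are filled first. Since $h(i)(i+d)/(i+1)=h(i+1)$, its maximum is $N(j)+\rho(j+d)/(j+1)$. The integer part of this number is $b(n)$, which proves the claim.

The $(N(k)-b(n))$-th singular value of $T_L$ is thus positive for every $L$. It is continuous in $L$, and the Grassmannian is compact, so it has a positive lower bound. Consequently $P^0$ has a subspace of codimension $b(n)$ in which every $q$ equals $T_L(p_1,\dots,p_d)$ with $|p_l|\le C|q|$. The constant does not depend on $L$.

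We may assume $\mu(S)>0$. Take the elements of $P^0$ orthogonal to the first $n$ singular vectors, and subtract from each its mean on $S$. This gives a subspace $L$ of codimension $n+1$ in $P$, on which $\int_Sp^2d\mu\le\sigma_{n+1}^2|p|^2$. On $S$ we have $|u_l|\le r$, and the truncated terms are at most $Cr^{k+1}|q|$. So $\|q\|_S\le C(r\sigma_{n+1}+r^{k+1})|q|$ on a subspace of codimension $b(n)$. The min--max principle completes the proof. \epf

Positive dimension ensures that Taylor remainders can be neglected.

\begin{lemma}\label{low}
For almost every $z$ there are finite exponents $K_n$ and $A$, independent of $k$ and $\theta$, with the following properties. If $k\ge2n$, then $\sigma_n(B_r)\ge r^{K_n}$ for small $r$. Almost surely, $\|Y_0\|_{B_r}\ge r^{A-1}$ for small $r$.
\end{lemma}

\pf By (\ref{dim}), almost every $z$ lies in one of the sets
\[
E_i=\{z':\mu'(B(\pi z',a))\le a^{1/i}\text{ for all }a\le1/i\}.
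\]
A finite measure on $\mathbb R^d$ has upper local dimension at most $d$ almost everywhere. We may therefore assume that $\mu(E_i\cap B_r)\ge r^{d+1}$ for small $r$.

Put $a=r^{i(d+2)}$. We choose cells $C_0,\dots,C_n\subset E_i\cap B_r$ in turn, each of diameter at most $a^{n+2}$. In each cell we mark a point, with driver coordinate $v_l$, and then discard all points with $|v-v_l|<a$. The total mass discarded is $O(r^{d+2})$. By the pigeonhole principle each cell can be chosen with mass at least $c\,a^{(n+2)d}r^{d+1}$.

For $1\le l\le n$ let $p_l=\prod_{s\ne l}|v-v_s|^2$, where $s$ runs over $0,\dots,n$. This polynomial is at least $(a/2)^{2n}$ on $C_l$ and is $O(a^{2n+4})$ on the other cells. Let $p=\sum_lc_lp_l$ with $\max|c_l|=1$. Its values on one of the cells differ from its values on $C_0$ by at least $ca^{2n}$. So $\|p\|_{B_r}$ is at least a fixed power of $r$, while $|p|\le C$. This proves the first bound.

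For the second, take $n=1$. The linear terms in the perturbation of $\psi$ show that $|Y_0(v_0)-Y_0(v_1)|\ge a^2$, except with probability $Ca$. The cells have diameter at most $a^3$, so the same reasoning applies. The Borel--Cantelli lemma along $r=e^{-l}$ and monotonicity in $r$ finish the proof. \epf

Each argument below involves only finitely many singular values. From now on we choose $k$ so large that, for all of them and for small $\ep$,
\begin{equation}
\ep^{k+1}\le\ep^{A+1}\sigma_n(B_{c\ep}).
\label{k}
\end{equation}
Lemma~\ref{gap} then reads
\begin{equation}
\sigma_{b(n)+1}(U)\le C\ep\,\sigma_{n+1}(U).
\label{step}
\end{equation}

\subsection{Prediction Errors}

We now show that $n$ typical regressors leave an error of order $\sigma_{n+1}$. Some care is needed because $U$ itself depends on the observables.

\begin{lemma}\label{err}
Fix $n\ge1$ and $0<\beta<1$. Let $A_1,\dots,A_n$ be distinct functions among the $X_t$, or among the $X_t$ and $Y_t$ in the case of feedback. Let $F$ be any $X_t$ or $Y_t$. Almost surely, for essentially all $\ep$,
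\begin{align}
R_U(F|A_1,\dots,A_n)&\le\ep^{-\beta}\sigma_{n+1}(U),\label{up}\\
R_U(X_n|\x_n)&\ge\ep^{\beta}\sigma_{n+1}(U),\label{lo1}\\
R_U(Y_0|\x_n)&\ge\ep^{A+\beta}\sigma_{n+1}(U).\label{lo2}
\end{align}
\end{lemma}

\pf Write $\ep=e^{-t}$ and $U=U(t)$. For $t\in[l,l+1)$ put $\eta=2/\lceil e^{\beta l/4}\rceil$ and $\tau=\sqrt\eta$.

\textit{Freezing the neighborhood.} Take finitely many $\theta$'s that generate all the $k$-jets involved, and divide their range into cubes of side $\eta$. Condition on the cube and on the remaining $\theta$'s. Let $U^*(t)$ be the neighborhood, within the coordinate chart, defined by the center of the cube. Moving $\theta$ to the center changes $\Phi$ by $O(\eta)$ in Lipschitz norm. Put $S_-=U^*(t+\tau)$ and $S_+=U^*(t-\tau)$. By (\ref{emb}), for large $l$,
\begin{equation}
U(t+2\tau)\subset S_-\subset U(t)\subset S_+\subset U(t-2\tau).
\end{equation}
The function $\lambda(t)=-\log\sigma_{n+1}(U(t))$ is nondecreasing, and it is $O(t)$ by Lemma~\ref{low}. Hence
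\[
\int_l^{l+1}[\lambda(t+2\tau)-\lambda(t-2\tau)]\,dt\le Cl\tau ,
\]
which is summable in $l$. For essentially all $\ep$, therefore, $\sigma_{n+1}(S_\pm)$ lie within a factor $e$ of $\sigma_{n+1}(U)$. It suffices to bound the errors above on $S_+$ and below on $S_-$. These two sets are fixed by the conditioning.

\textit{Nondegeneracy.} Project the jets of $s$ of the allowed regressors orthogonally onto a fixed $s$-dimensional subspace of $P^0$. The resulting $s\times s$ matrix has conditional density at most $C\eta^{-s^2}$, supported in a ball of radius $C\eta$. If its least singular value is below $\eta^2$, then some column is within $C\eta^2$ of the span of the others. This has probability at most $C\eta$, which is integrable in $t$. So, almost surely and for essentially all $\ep$, each of the three matrices used below has least singular value at least $\eta^2$. Note that $\eta^2$ is of order $\ep^{\beta/2}$.

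\textit{Proof of (\ref{up}).} Project the jets of the $A_i$ onto the first $n$ singular vectors of $S_+$. We can choose $|a|\le C\eta^{-2}$ so that the jet of $F-\sum a_iA_i$ is orthogonal to these vectors. Then
\[
\Big\|F-\sum a_iA_i\Big\|_{S_+}\le C\eta^{-2}(\sigma_{n+1}+\ep^{k+1}),
\]
and (\ref{k}) gives the bound.

\textit{Proof of (\ref{lo1}).} Project the jets of $X_0,\dots,X_n$ onto the first $n+1$ singular vectors of $S_-$. For every $a$,
\[
\Big\|\sum_{i\le n}a_iX_i\Big\|_{S_-}\ge|a|\,(\eta^2\sigma_{n+1}-C\ep^{k+1}).
\]
Take $a_n=1$ and use (\ref{k}).

\textit{Proof of (\ref{lo2}).} Let $G=Y_0-\sum_{i<n}a_iX_i$. If $|a|\le\ep^A$, then $\|G\|_{S_-}\ge\ep^A$ by Lemma~\ref{low}, which is enough. Suppose $|a|>\ep^A$, and condition also on $\psi$. Inside the span of the first $n+1$ singular vectors of $S_-$, take an $n$-dimensional subspace orthogonal to the jet of $Y_0$. Projecting onto it gives
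\[
\|G\|_{S_-}\ge|a|\eta^2\sigma_{n+1}-C(1+|a|)\ep^{k+1}\ge|a|\,(\eta^2-C\ep)\,\sigma_{n+1},
\]
again by (\ref{k}). \epf

\section{Results}

We begin with measures that have a density, such as those of quasiperiodic motion on a torus.

\begin{theorem}\label{smooth}
Let $\mu$ be absolutely continuous on $M$. Define $j$ and $j'$ by
\[
N(j-1)\le m<N(j),\qquad N'(j'-1)\le m<N'(j').
\]
For typical observables both indices converge as $\ep\to0$.

(a) The limit of $\Delta_{Y\to X}$ is one if $m+\min\{m,N'(j)\}\ge N(j)$. Otherwise it lies strictly between zero and one. Under feedback the same holds for $\Delta_{X\to Y}$.

(b) Under one-way driving, the limit of $\Delta_{X\to Y}$ is zero if and only if
\begin{equation}
m\le N(j'-1)-N'(j'-1).
\label{zero}
\end{equation}
It is one if and only if $2m\ge N(j')$. Condition (\ref{zero}) holds for all $m\ge\binom{3d'+1}{d'}$.
\end{theorem}

\pf It suffices to prove these statements for the local indices. Let $z$ be a Lebesgue point at which the density is positive. In the variable $u/\ep$, the normalised measure on $U$ converges in total variation to the uniform measure on the ellipsoid $\mathcal E=\{u:|D\Phi(z)u|\le1\}$.

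Let $F$ be the predicted variable. Let $V$ be the span of the constant and the $m$ earlier values of the same series. Let $W$ be the span of the constant and all $2m$ regressors. Because the jets have a density, the $i$-jets of $W$ almost surely span a space of dimension
\begin{equation}
\min\{N(i),\;m+\min(m,N'(i))\},
\label{rank}
\end{equation}
and jets of high order of $F$ and the regressors are linearly independent.

The leading form of a function is its lowest nonzero homogeneous Taylor term. Let $V^*$ and $W^*$ be the spans of the leading forms of the elements of $V$ and $W$. Each of $V$ and $W$ has a basis with independent leading forms. After rescaling, these bases converge uniformly to bases of $V^*$ and $W^*$. Subtract from $F$ an element of $V$ that makes it vanish to the highest possible order, and let $F^*$ be the leading form of the difference. Then $F^*\notin V^*$, and
\begin{equation}
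\lim_{\ep\to0}\delta=1-\frac{\operatorname{dist}(F^*,W^*)^2}{\operatorname{dist}(F^*,V^*)^2},
\label{limit}
\end{equation}
with distances in $L^2(\mathcal E)$. Let $F^\perp$ be the component of $F^*$ orthogonal to $V^*$. The limit is one exactly when $F^*\in W^*$, and zero exactly when $F^\perp\perp W^*$.

(a) Here $F^*\in H_j$. Given the jets of the regressors and the $(j-1)$-jet of $X_m$, the form $F^*$ has a density in $H_j$. By (\ref{rank}), $W^*$ contains $H_j$ exactly when the stated inequality holds. If it does not, then $F^*\notin W^*$ almost surely. Equation (\ref{rank}) also shows that $W^*\cap H_j$ is strictly larger than $V^*\cap H_j$. So $F^\perp\perp W^*$ is a nontrivial linear condition on $F^*$, and it almost surely fails.

(b) Let $P_i(v)$ and $P_i(u)$ denote the polynomials of degree at most $i$ in $v$ and in $u$. Now $F^*$ is a form of degree $j'$ in $v$, and $V^*=P_{j'-1}(v)\oplus H'$, where $H'$ is a space of such forms.

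Suppose that (\ref{zero}) holds. Then the $(j'-1)$-jets of $X_0,\dots,X_{m-1}$ are independent modulo polynomials in $v$. All $m$ additional leading forms therefore have degree below $j'$, so that
\[
W^*\subset P_{j'-1}(u)\oplus H'.
\]
On an ellipsoid, conditional expectation given $v$ maps $P_i(u)$ into $P_i(v)$. To see this, take $\mathcal E$ to the unit ball by a linear map of the form $(v,w)\mapsto(L_1v,L_2v+L_3w)$. On the ball, the conditional mean of $w^\alpha$ vanishes for odd $|\alpha|$ and is a multiple of $(1-|v|^2)^{|\alpha|/2}$ for even $|\alpha|$. Since $F^\perp$ depends only on $v$ and is orthogonal to $P_{j'-1}(v)$, it is orthogonal to $P_{j'-1}(u)$. It is also orthogonal to $H'$. The limit is therefore zero.

If $2m\ge N(j')$, then $W^*\supset H_{j'}$ by (\ref{rank}), and the limit is one.

In the remaining case the $j'$-jets of $Y_m$ and the $2m$ regressors are independent, so the limit is below one. Also $j'\ge2$, because $N(1)=d<2m<N(j')$. Condition on $\psi$ and on the $(j'-1)$-jets of $\x_m$. This fixes $\mathcal E$ and $F^\perp$. Since (\ref{zero}) fails, some nonzero combination of $X_0,\dots,X_{m-1}$ agrees with an element of $V$ through degree $j'-1$. The term of degree $j'$ in their difference lies in $W^*$ and has a density in $H_{j'}$. As $F^\perp$ is not orthogonal to $F^*\in H_{j'}$, it is almost surely not orthogonal to this term. So the limit is positive.

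Finally, $m\ge\binom{3d'+1}{d'}$ implies $j'\ge2d'+2$. Counting the monomials in $v$ and $w_1$ that contain $w_1$, we find that the right side of (\ref{zero}) is at least
\[
\binom{d'+j'-1}{d'+1}=\frac{j'(j'-1)}{(d'+1)(d'+j')}\binom{d'+j'}{d'}\ge\binom{d'+j'}{d'}>m .
\]
\epf

For smooth measures and large $m$, then, the limit is positive exactly in the directions in which there is driving. For smaller $m$ the index can report a false link, and an increase of $m$ can bring such a link back. Table~\ref{tab} shows this for $d=3$.

\begin{table}[h]
\caption{Limits of the EGCI for a smooth measure with $d=3$, from Theorem~\ref{smooth}. In the last two columns $Y$ is a driver with $d'=2$. A star denotes a value strictly between zero and one.}
\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
$m$ & Feedback, either index & One-way, $\Delta_{Y\to X}$ & One-way, $\Delta_{X\to Y}$\\
\hline
3--4 & $*$ & $*$ & $*$\\
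5--8 & 1 & 1 & $*$\\
9 & $*$ & $*$ & 0\\
10 & 1 & 1 & 0\\
11--13 & 1 & 1 & $*$\\
14--18 & 1 & 1 & 0\\
\hline
\end{tabular}
\end{table}

We next consider chaotic attractors, whose measures usually have no density. Formula (\ref{limit}) is no longer available. Nevertheless, no attractor needs a larger embedding dimension under feedback than a smooth one does.

\begin{theorem}\label{feedback}
Under feedback, let $m\ge m_d=\binom{2d-1}{d}$. For any attractor and typical observables,
\begin{equation}
\lim_{\ep\to0}\bar\Delta_{Y\to X}(\ep)=\lim_{\ep\to0}\bar\Delta_{X\to Y}(\ep)=1 .
\end{equation}
More precisely, for almost every $z$ and every $\beta>0$, both local indices are at least $1-\ep^{2-\beta}$ for essentially all $\ep$. For every $d\ge2$ the conclusion can fail at $m=m_d-1$.
\end{theorem}

\pf We first check that $b(m)\le2m$. Note that $m_d=h(d)=N(d-1)+1$. Write $m=N(j-1)+\rho$ as in (\ref{b}), so that $j\ge d$. If $j=d$, then $\rho\ge1$ and $b(m)-m\le m_d+\rho-1=m$. If $j>d$, the integer $h(j)=(d/j)[N(j-1)+1]$ is at most $N(j-1)$, and the last term of (\ref{b}) is at most $\rho$. Again $b(m)-m\le m$.

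Now use (\ref{up}) with $n=2m$, (\ref{lo1}) with $n=m$, and (\ref{step}). For essentially all $\ep$,
\[
1-\delta_{Y\to X}\le\ep^{-4\beta}\,\frac{\sigma_{2m+1}(U)^2}{\sigma_{m+1}(U)^2}\le C\ep^{2-4\beta}.
\]
Here $\beta$ is arbitrarily small. The other direction follows by symmetry.

For $m=m_d-1$ we have $j=d$ and $N(d)=2m+1$. By Theorem~\ref{smooth}(a), both limits are then below one for any smooth measure, for example that of an ergodic translation of the $d$-torus. \epf

The thresholds for $d=1,2,3,4$ are $1,3,10,35$. Beyond them the limiting index does not depend on the strength of either coupling. It cannot be used to rank the two directions of a feedback loop.

The block index decides the direction of driving on the same general class of attractors.

\begin{theorem}\label{block}
Consider any attractor and typical observables.

(a) Under one-way driving or feedback,
$\displaystyle\lim_{J\to\infty}\liminf_{\ep\to0}\bar\Gamma^J_{Y\to X}(\ep)=1$.
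Under feedback the same holds for $X\to Y$.

(b) Under one-way driving with $X$ unslaved,
$\displaystyle\lim_{J\to\infty}\limsup_{\ep\to0}\Gamma^J_{X\to Y}(\ep)=0$.
The same then holds for $\bar\Gamma^J_{X\to Y}$.
\end{theorem}

\pf (a) From (\ref{b}), $b(n)-n\le h(j+1)=o(n)$. Let $\ell(n)$ be the number of times $b$ can be iterated from $n$ without exceeding $2n$. Then $\ell(n)\to\infty$. Equations (\ref{up}), (\ref{lo2}) and (\ref{step}) give, for essentially all $\ep$,
\[
1-\gamma^{(n)}_{Y\to X}\le\ep^{-2A-4\beta}\,\frac{\sigma_{2n+1}(U)^2}{\sigma_{n+1}(U)^2}\le C\ep^{2\ell(n)-2A-4\beta}.
\]
The exponent $A$ depends on $z$ but not on $n$. So, for almost every $z$, all but finitely many of the $\gamma^{(2^i)}$ tend to one through essentially all $\ep$. Fatou's lemma in $\ep$ and bounded convergence in $J$ give the result. Under feedback the two series play symmetric roles.

(b) The ratios in (\ref{gamma}) telescope, and every $Y_t$ is a function of the driver state. Since $\gamma\le-\log(1-\gamma)$ and $|X_0-X_0(z)|\le\ep$ on $U$,
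\begin{equation}
\sum_{i<J}\gamma^{(2^i)}_{X\to Y}\le\log\frac{\ep^2\mu(U)}{I(U)},\qquad
I(U)=\inf_\chi\int_U(X_0-\chi\circ\pi)^2d\mu ,
\label{tele}
\end{equation}
where $\chi$ ranges over all measurable functions. We show that the right side is bounded for most reference points.

Fix $\zeta>0$. Choose $c>0$ and a set $G$ with $\mu(G)>1-\zeta$ on which (\ref{emb}) holds and the variance in (\ref{unslaved}) is at least $cr^2$ for all $r<c$. Take $r$ to be a small fixed multiple of $\ep$. For $z\in G$ we then have $B(z,2r)\subset U\subset B(z,Cr)$ on the support of $\mu$. For $z'\in G$,
\[
cr^2\le\frac1{\mu_{z'}(B(z',r))}\int_{B(z',r)}(X_0-\chi\circ\pi)^2d\mu_{z'} .
\]
Integrate over $z'\in G\cap B(z,r)$ and exchange the order of integration on each piece of the subdivision. For any measure $\nu$ and any point $z''$, the integral $\int_{B(z'',r)}d\nu(z')/\nu(B(z',r))$ is at most the number of sets of diameter $r$ needed to cover a ball of radius $r$. Hence
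\[
I(U)\ge c'r^2\mu(G\cap B(z,r)).
\]

Divide the ambient space into cubes $Q$ of diameter $r$, and let $Q^+$ be the $Cr$-neighborhood of $Q$. The sets $Q^+$ have bounded overlap. So, for $\zeta'$ small and independent of $r$, the cubes with $\mu(G\cap Q)\le\zeta'\mu(Q^+)$ contain a part of $G$ of measure less than $\zeta$. For $z$ in the rest of $G$ we have $\mu(G\cap B(z,r))\ge\zeta'\mu(U)$. The right side of (\ref{tele}) is then at most a constant $C_\zeta$, independent of $\ep$ and $J$. Thus $\Gamma^J_{X\to Y}(\ep)\le2\zeta+C_\zeta/J$ for small $\ep$. Let $J\to\infty$ and then $\zeta\to0$. \epf

We now return to the micellar experiment, which used $m=3$ and averaged over finitely many reference points.

\begin{corollary}\label{cor}
Let $m=d=3$ and let $\mu$ be absolutely continuous. Assume either feedback or one-way driving with $d'=2$. Start from typical observables and almost any finite set of reference points. An arbitrarily $C^1$-small change of the observables makes the limits of $(\delta_{Y\to X},\delta_{X\to Y})$ equal to any prescribed pair in $(0,1)^2$ at all of these points.
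\end{corollary}

\pf Add quadratic functions multiplied by narrow cutoffs. In this way we can assign the second derivatives of $\phi$ and $\psi$ freely at finitely many points, without changing values or first derivatives there. The change is arbitrarily small in $C^1$, so (\ref{emb}) persists, and $\mathcal E$ is unchanged.

In both cases $W^*=P_1(u)\oplus H''$, where $H''$ is a three-dimensional subspace of the six-dimensional space $H_2$. When $X_3$ is predicted, $V^*=P_1(u)$. By (\ref{limit}), the limit of $\delta_{Y\to X}$ is the squared cosine of the angle between $F^*$ and $H''$, measured modulo $P_1(u)$. The second derivatives of $\phi$ at $f^3z$ make $F^*$ arbitrary and affect nothing else. Under feedback, those of $\psi$ at $f^3z$ set the other index in the same way.

Under one-way driving, the space $H'$ in the proof of Theorem~\ref{smooth}(b) is one-dimensional, and $F^\perp$ is orthogonal to $P_1(u)$ as shown there. So the limit of $\delta_{X\to Y}$ is the squared cosine of the angle between $F^*$ and the plane $H''/H'$ in the five-dimensional space $H_2/H'$. This plane is spanned by the quadratic parts of two independent combinations of $X_0,X_1,X_2$, each corrected by an element of $V$. The second derivatives of $\phi$ at $z$, $fz$ and $f^2z$ make it arbitrary. We set this index first and $\delta_{Y\to X}$ afterwards. \epf

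Either the stress or the intensity may be given the role of $Y$. The pair $(0.25,0.02)$ therefore occurs when orientation drives stress, when stress drives orientation, and under feedback. These two numbers would not determine the direction even if they were exact limits for noise-free data.

Theorem~\ref{feedback} also bears on passive advection. In the model of Ref.~\cite{chak} the stress is a function of the alignment field. In the model with hydrodynamic feedback \cite{cds} the Stokes equation determines the velocity from that field, so the same is true. Consider any finite-dimensional discretisation of either model, and suppose that the two signals are typical observables of the field. Both models then belong to the case in which $\pi$ is the identity, and both give the limits $(1,1)$ for $m\ge m_d$. A lasting asymmetry is thus not a prediction of passive advection. Theorem~\ref{block} tests a different physical hypothesis: that the orientational variables evolve autonomously while the stress has further, unslaved degrees of freedom.

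\section{Conclusions}

Granger causality based on local linear prediction identifies the driver in deterministic systems, although the response can be predicted exactly from its own past. For smooth measures the ordinary EGCI does so precisely under condition (\ref{zero}). Under feedback it tends to one in both directions on every attractor once $m\ge\binom{2d-1}{d}$, and this bound cannot be lowered. On fractal attractors the block index separates feedback from one-way driving of an unslaved response. For wormlike micelles, the reported pair of indices does not by itself establish a dominant direction or passive advection.

These results concern infinitely long, noise-free records and typical observables. They depend on small Taylor terms that noise can hide, and we have not reanalysed the micellar data. Two cases remain open here: the ordinary EGCI for one-way driving on fractal attractors, and the reverse block index for a response that is a nonsmooth function of its driver.

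\end{document}
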